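\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fU}{\mathfrak{U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
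\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Boij--Söderberg decompositions and Bridgeland stability]{Boij--Söderberg decompositions bound Bridgeland Harder--Narasimhan polygons on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anghel and Chindea bounded the Harder--Narasimhan polygon of a vector bundle on $\PP^n$ by a polygon built from the Boij--Söderberg decomposition of its cohomology table. On $\PP^2$ they obtained such a bound for Bridgeland stability when the volume is large, depending on the bundle. We prove the Bridgeland comparison in every dimension and find its exact range: it holds for all vector bundles if and only if all twists of the tangent bundle are semistable. For the central charges $-\int e^{-(\beta+i\alpha)H}\ch$, this is so for all $\beta$ exactly when $\alpha\ge\frac12\cot\frac\pi{2n}$. In this range every supernatural bundle is Bridgeland semistable. We also determine, up to multiples and in any characteristic, the Hilbert functions of the submodules of the cohomology modules of bundles with a given table. This turns the bound of Anghel and Chindea on the degree of a subsheaf into a sharp bound on its Hilbert function. For $n\le3$ we deduce the comparison with a supernatural model at every volume, which answers their question on $\PP^2$.
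\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $n\ge2$, and we work over $\mathbb C$ except in Section~\ref{sec:sub}. For a \emph{root sequence} of integers $z=(z_1>\dots>z_n)$ put $p_z(t)=\prod_r(t-z_r)$. Let $\gamma^z$ be the cohomology table of a supernatural bundle on $\PP^n$ with Hilbert polynomial $p_z$; it has rank $n!$. Root sequences are ordered termwise. By Eisenbud and Schreyer \cite[Thm.~0.5]{ES09}, the table $\gamma(F)=(h^j(F(t)))_{j,t}$ of a vector bundle $F$ can be written in exactly one way as
\[
\gamma(F)=\sum_{y\in Y}q_y\,\gamma^y,\qquad q_y\in\QQ_{>0},
\]
with $Y$ a finite chain. For $0\le u\le\rk F$, the \emph{initial segment} $\Gamma_F(u)$ is the table of rank $u$ obtained by adding the pieces $q_y\gamma^y$ in increasing order of $y$, the last one only in part. The Boij--Söderberg polygon of Anghel and Chindea is $\Psi_F(u)=\deg\Gamma_F(u)$. Their main theorem \cite[Thm.~A]{AC26} is the inequality
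\begin{equation}\label{eq:AC}
\deg F'\le\Psi_F(\rk F')\qquad\text{for all subsheaves }F'\subset F.
\end{equation}
In other words, the Harder--Narasimhan polygon of $F$ lies below $\Psi_F$.

Slope stability is a large volume limit of Bridgeland stability. On $\PP^2$, the analogue of \eqref{eq:AC} for the stability conditions $\sigma_{\alpha,\beta}$ is proved in \cite[Thm.~E]{AC26} for $\beta<\mu_{\min}(F)$ and $\alpha$ beyond an unspecified bound depending on $F$ and $\beta$. It can fail for small $\alpha$. Our main result extends the comparison to all $n$ and says exactly where it holds.

We write $Z[E]$ for the central charge of an object $E\in D^b(\PP^n)$, and $Z[p]$ for that of the class with Hilbert polynomial $p$. We identify $Z$ with the polynomial $Z(x)$ of degree at most $n$ such that $Z(k)=Z[\OO(k)]$ for $k\in\ZZ$. Let $\fU$ be the space of pairs $(Z,\phi)$, where $Z$ has $n$ roots in the open upper half-plane and $\pi\phi\colon\RR\to\RR$ is a continuous argument of $Z$. Each such pair defines a stability condition $\sigma$, which we call \emph{standard}, for which $\OO(k)$ is semistable of phase $\phi(k)$ (Proposition~\ref{prop:family}). The basic examples are the conditions $\sigma_{\alpha,\beta}$, $\alpha>0$, with
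\[
Z[E]=-\int_{\PP^n}e^{-(\beta+i\alpha)H}\ch(E),\qquad Z(x)=-\frac{(x-\beta-i\alpha)^n}{n!},\qquad \phi(+\infty)=1 .
\]
On $\PP^2$ they are those of \cite{ABCH13,AC26}. In general they are, up to normalization, those of Li \cite{Li26}. We encode Harder--Narasimhan polygons by their support functions, which make sense for all objects.

\begin{definition}
If $E$ has Harder--Narasimhan factors $E_j$ of phases $\theta_j$ with respect to $\sigma$, put
\[
\Lambda^\sigma_E(\theta)=\sum_{\theta_j>\theta}|Z[E_j]|\,\sin\pi(\theta_j-\theta),\qquad \theta\in\RR .
\]
The \emph{mass} of $E$ is $m_\sigma(E)=\sum_j|Z[E_j]|$.
\end{definition}

\begin{theoremA}[Section~\ref{sec:main}]
For a standard stability condition $\sigma$ on $\PP^n$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi(k+1)-\phi(k)\le1$ for all $k\in\ZZ$.
\item All twists of the tangent bundle are $\sigma$-semistable.
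\item Every supernatural bundle is $\sigma$-semistable, with a phase $\psi(z)$ that depends only on its root sequence $z$ and is nonincreasing in $z$, and every vector bundle $F$ satisfies
\begin{equation}\label{eq:main}
\Lambda^\sigma_F(\theta)\ \le\sum_{y\in Y,\ \psi(y)>\theta}q_y\,|Z[p_y]|\,\sin\pi(\psi(y)-\theta)\qquad\text{for all }\theta\in\RR .
\end{equation}
\item Every vector bundle $F$ satisfies $m_\sigma(F)\le\sum_{y\in Y}q_y|Z[p_y]|$.
\end{enumerate}
They hold for $\sigma_{\alpha,\beta}$ for all $\beta\in\RR$ if and only if $\alpha\ge\frac12\cot\frac{\pi}{2n}$.
\end{theoremA}

We call (i) the \emph{Euler condition}. Suppose that it holds and that the phases $\psi(y)$, $y\in Y$, lie in an interval $(a,a+1]$. Then \eqref{eq:main} implies that $F$ lies in the corresponding heart, and that its Harder--Narasimhan polygon lies inside the polygon with edges $q_yZ[p_y]$ (Lemma~\ref{lem:support}). For fixed $F$ and $\beta$ these hypotheses hold when $\alpha\gg0$, so Theorem~A contains \cite[Thm.~E]{AC26}. Ulrich bundles on $(\PP^n,\OO(d))$ are supernatural, so they are $\sigma_{\alpha,\beta}$-semistable for $\alpha\ge\frac12\cot\frac\pi{2n}$, for every rank and every $d$.

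The proof uses a maximum principle in place of the test sheaves of \cite{AC26}. The number $\Lambda^\sigma_F(0)$ is a locally convex function of the real-rooted polynomial $B=\im Z$. When $B$ is an Euler characteristic $\pm\chi(\,\cdot\,(w))$, this number can be read off from the table. Under the strict Euler condition, the polynomials $B$ with $\psi(z)=0$ lie, after scaling, in the simplex with vertices $(-1)^{r-1}\chi(\,\cdot\,(z_r))$. For $n\ge3$ the real-rooted part of this simplex is in general not convex. We show that it still contains enough segments to push the maximum of a convex function to the vertices.

\medskip\noindent\textbf{Hilbert functions of subsheaves.}
The second result strengthens \eqref{eq:AC} directly. Put $H^j_*(F)=\bigoplus_tH^j(F(t))$.

\begin{theoremB}[Theorem~\ref{thm:sub}]
Let $F$ be a vector bundle on $\PP^n$ over any field, and let $U\subset H^j_*(F)$ be a graded submodule. There is a nondecreasing function $u\colon\ZZ\to[0,\rk F]$ with $\dim U_t=\Gamma_F(u(t))_{j,t}$ for all $t$. In particular, every subsheaf $F'\subset F$ satisfies
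\[
h^0(F'(t))\ \le\ \Gamma_F(\rk F')_{0,t}\qquad\text{for all }t\in\ZZ .
\]
\end{theoremB}

For $t\gg0$ the last inequality compares two Hilbert polynomials of the same rank, and their coefficients of $t^{n-1}$ give \eqref{eq:AC}. Up to multiples, and in any finite range of degrees, the monotonicity of $u$ is the only restriction that the table imposes on $\dim U_t$.

\medskip\noindent\textbf{Small volume.}
Outside the Euler range the supernatural pieces can themselves be unstable. Call $M$ a \emph{supernatural model} of $F$, of multiplicity $N\in\ZZ_{>0}$, if $M=\bigoplus_{y\in Y}M_y$ with $\gamma(M_y)=Nq_y\gamma^y$. Anghel and Chindea ask whether, on $\PP^2$, the polygon of $F^{\oplus N}$ lies inside that of some model for all $\alpha>0$ and all $\beta$ below the slopes of the pieces \cite[Rem.~6.5(2)]{AC26}. The answer is yes, for every model, and it extends to $\PP^3$.

\begin{theoremC}[Section~\ref{sec:small}]
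Let $F$ be a vector bundle on $\PP^n$, $n\le3$, and let $M$ be any supernatural model of $F$, of multiplicity $N$. Then $N\Lambda^\sigma_F\le\Lambda^\sigma_M$ for every standard stability condition $\sigma$. If $M$ lies in a heart $\cP((a,a+1])$ of $\sigma$, then so does $F$, and the Harder--Narasimhan polygon of $F^{\oplus N}$ lies inside that of $M$.
\end{theoremC}

For $n\ge4$ and $\sigma$ outside the Euler range we have only a partial result on models (Proposition~\ref{prop:model}). That case of Theorem~C remains open.

\medskip\noindent\textbf{Relation to known results.}
The closest work is \cite{AC26}. From it we take the idea of testing a table only at root sequences comparable with its chain. Lemma~\ref{lem:growth} refines the positivity theorem of Eisenbud and Schreyer \cite{ES09,ES10} by keeping track of one kernel. For trivial $F$ and $j=0$, Theorem~B is the linear form of Macaulay's bound found by Boij and Smith \cite{BS15}.

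The space $\fU$, and the idea of retaining only $\im Z$, are due to Li \cite{Li25}. Our proof needs all of $\fU$, even if one is interested only in $\sigma_{\alpha,\beta}$. Appendix~\ref{app} therefore derives the family, as an auxiliary tool, from \cite{FLZ22,LMPSZ25,Li26,Liu21}. For Harder--Narasimhan polygons as convex hulls see \cite{Ba19}; functions similar to $\Lambda^\sigma_E$ on surfaces appear in \cite{LaRo}. Lemma~\ref{lem:sign} is a discrete analogue of Sylvester's rule of signs for sums of powers (see \cite{Re13}). The real-rootedness in Proposition~\ref{prop:phases}(c) is close to a theorem of Leake and Ryder \cite{LeRy20} on finite difference convolution.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} establishes the convexity of $\Lambda^\sigma_E$. Section~\ref{sec:sub} proves Theorem~B and does not involve stability conditions. Section~\ref{sec:phases} constructs the phases $\psi(z)$. Sections~\ref{sec:main} and~\ref{sec:small} prove Theorems~A and~C.

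\section{Tables and stability conditions}\label{sec:prelim}

\subsection{Supernatural tables}
Put $z_0=+\infty$ and $z_{n+1}=-\infty$. Then $\gamma^z_{j,t}=|p_z(t)|$ if $z_j>t>z_{j+1}$, and $\gamma^z_{j,t}=0$ otherwise. Hence:
\begin{equation}\label{eq:rows}
\text{the column $z_r$ of $\gamma^y$ is supported in the rows }\begin{cases}j<r&\text{if }y\le z,\\ j\ge r&\text{if }y\ge z.\end{cases}
\end{equation}
For $j\in\ZZ$ we write $z-j=(z_1-j,\dots,z_n-j)$, so $p_{z-j}(t)=p_z(t+j)$. Comparable root sequences are joined by a chain of root sequences in which each step changes one entry by one \cite[Lemma~3.2]{AC26}.

We identify $K_0(\PP^n)\otimes\RR$ with the polynomials $p(t)$ of degree at most $n$. Linear functionals $B$ on it are identified with polynomials $B(x)$, as in the introduction. The functional $\chi_w=\chi(\,\cdot\,(w))$ satisfies
\[
\chi_w[p]=p(w),\qquad \chi_w(x)=\binom{x+w+n}{n},
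\]
and its roots are $-w-1,\dots,-w-n$.

\subsection{Support functions}
Stability conditions \cite{Br07} are assumed to have the support property. We write $\cP$ for the slicing, and $E_{>\theta}\to E\to E_{\le\theta}$ for the triangle that splits the Harder--Narasimhan filtration at $\theta$. Thus $\Lambda^\sigma_E(\theta)=\im(e^{-i\pi\theta}Z[E_{>\theta}])$. The space $\fU$ is connected. For $(Z,\phi)\in\fU$ the function $\phi$ is strictly increasing, and $\phi(+\infty)-\phi(-\infty)=n$.

\begin{proposition}[standard stability conditions]\label{prop:family}
There is a continuous map $\fU\to\Stab(\PP^n)$ sending $(Z,\phi)$ to a stability condition with central charge $Z$ for which each $\OO(k)$ is semistable of phase $\phi(k)$.
\end{proposition}

The proof is in Appendix~\ref{app}. Paths of central charges lift uniquely, so passing to $(e^{-i\pi\theta}Z,\phi-\theta)$ only lowers all phases by $\theta$. We call this a rotation.

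Let $E\in\cP((a,a+1])$ and $a<\theta<a+1$. The charges of the subobjects of $E$ lie on one side of its Harder--Narasimhan polygon (\cite[\S3]{Ba19}, \cite[Lemma~6.4]{AC26}), that is,
\begin{equation}\label{eq:max}
\Lambda^\sigma_E(\theta)=\max\big\{\im(e^{-i\pi\theta}Z[E']):\ E'\subset E\text{ in }\cP((a,a+1])\big\}.
\end{equation}

A finite family of masses $m_j>0$ and phases $\theta_j$ has a total charge $\sum m_je^{i\pi\theta_j}$ and a function $\Lambda(\theta)=\sum_{\theta_j>\theta}m_j\sin\pi(\theta_j-\theta)$. If the phases lie in some $(a,a+1]$, it also has a \emph{polygon}: the convex hull of the path from $0$ with edges $m_je^{i\pi\theta_j}$, in order of decreasing phase.

\begin{lemma}\label{lem:support}
Suppose that two such families have the same total charge and that $\Lambda\le\Lambda'$. Then $\min\theta'_j\le\min\theta_j$, $\max\theta_j\le\max\theta'_j$ and $\sum m_j\le\sum m'_j$. If the $\theta'_j$ lie in $(a,a+1]$, the first polygon is contained in the second.
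\end{lemma}

\begin{proof}
The function $\Lambda$ vanishes above $\max\theta_j$ and is positive just below it. This compares the maxima. Subtracting $\sum_jm_j\sin\pi(\theta_j-\theta)$, which depends only on the total charge, compares the minima in the same way. The masses are compared by $\int_\RR(\Lambda(\theta)+\Lambda(\theta+1))\,d\theta=\frac2\pi\sum m_j$. Finally, the support function of the polygon equals $\Lambda(\theta)$ in the direction $ie^{i\pi\theta}$ for $a<\theta<a+1$, and depends only on the total charge in the other directions.
\end{proof}

\subsection{Convexity}
\begin{lemma}\label{lem:local}
Given $E$ and $\sigma$, there are finitely many classes $v_j$ such that $\Lambda^{\sigma'}_E(0)=\max_j\im Z'[v_j]$ for all $\sigma'=(Z',\cP')$ near $\sigma$.
\end{lemma}

\begin{proof}
Let $E_0$ be the Harder--Narasimhan factor of $E$ of phase $0$, possibly zero. By the support property, semistable objects of bounded mass have finitely many classes. So we can choose $0<\epsilon<\frac18$ such that $[-2\epsilon,2\epsilon]\setminus\{0\}$ contains no phase of a factor of $E$, and no phase of a semistable object of mass at most $2|Z[E_0]|$. If $\cP'$ is at distance less than $\epsilon$ from $\cP$, then
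\[
\Lambda^{\sigma'}_E(0)=\im Z'[E_{>0}]+\Lambda^{\sigma'}_{E_0}(0),
\]
where $E_{>0}$ is formed with $\sigma$. Decompose the $\sigma'$-factors of $E_0$ into their $\sigma$-factors. These have phases in $(-2\epsilon,2\epsilon)$ and their charges add up to $Z[E_0]$. So their masses are at most $2|Z[E_0]|$, and their phases are $0$. Now apply \eqref{eq:max} to $E_0$ in the heart $\cP'((-\frac12,\frac12])\supset\cP(0)$. The maximum is attained at a subobject of $E_0$ in $\cP(0)$, and such subobjects have finitely many classes.
\end{proof}

Let $B\ne0$ be a real polynomial of degree at most $n$ with only real roots. We count $\infty$ as a root of multiplicity $n-\deg B$, and call $B$ \emph{simple} if its $n$ roots on the circle $\RR\cup\{\infty\}$ are distinct. A \emph{marking} of $B$ is a branch of $\arg B$ on the open lower half-plane. It is determined by its \emph{level}, the integer $m$ such that its boundary value at real $x\gg0$ is $m\pi$. The marked polynomials form a covering space of the space of all such $B$.

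Let $(Z,\phi)\in\fU$, and let $Z^*$ have the conjugate coefficients. On the lower half-plane $|Z^*|<|Z|$. So the simple polynomial $B=\im Z=\frac1{2i}Z\,(1-Z^*/Z)$ has a unique marking with $\arg Z-\pi<\arg B<\arg Z$, where $\arg Z$ extends $\pi\phi$. Its boundary value at a real point $x$ with $B(x)\neq0$ is $\pi\lfloor\phi(x)\rfloor$.

\begin{lemma}[convexity]\label{lem:convex}
For every $E\in D^b(\PP^n)$ there is a function $f_E$ on marked simple polynomials such that $\Lambda^\sigma_E(0)=f_E(\im Z)$ for all standard $\sigma$. It is continuous, positively homogeneous, and convex on every continuously marked segment of simple polynomials.
\end{lemma}

\begin{proof}
Fix a simple $B$. By the Hermite--Biehler theorem \cite{RS02}, a polynomial $A+iB$ with $A$ real has $n$ roots in the upper half-plane exactly when $A$ has prescribed signs at the roots of $B$. At $\infty$ this refers to the coefficient of $x^n$. Such $A$ form a nonempty open convex set. Replacing $\phi$ by $\phi+2$ raises the marking by $2\pi$. So the map from $\fU$ to marked simple polynomials is surjective, has connected fibers and has local sections. By Lemma~\ref{lem:local}, $\Lambda^\sigma_E(0)$ is constant on the fibers and is locally a maximum of finitely many linear functions of $B$.
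\end{proof}

\begin{lemma}[truncation]\label{lem:trunc}
Let $\sigma$ be standard, and let $w,m\in\ZZ$ and $\theta\in\RR$ satisfy $\phi(-w)>\theta+m$ and $\phi(-w-n-1)\le\theta+m+1-n$. Then $H^j(E_{>\theta}(w))$ equals $H^j(E(w))$ for $j\le m$ and vanishes for $j>m$. In particular, if $(-1)^m\chi_w$ is marked with level $m$, then
\begin{equation}\label{eq:corner}
f_E\big((-1)^m\chi_w\big)=(-1)^m\sum_{j\le m}(-1)^jh^j(E(w)).
\end{equation}
\end{lemma}

\begin{proof}
Comparing phases gives $H^j(E_{\le\theta}(w))=\Hom(\OO(-w)[-j],E_{\le\theta})=0$ for $j\le m$. It also gives $H^j(E_{>\theta}(w))^*=\Hom(E_{>\theta},\OO(-w-n-1)[n-j])=0$ for $j>m$. The long exact sequence proves the first assertion. If $\im Z=(-1)^m\chi_w$ has level $m$, then $m<\phi(-w)<m+1$ and $m-n<\phi(-w-n-1)<m-n+1$. So the first assertion applies with $\theta=0$.
\end{proof}

\section{Submodules of cohomology}\label{sec:sub}

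In this section the ground field is arbitrary, $F$ is a vector bundle with chain $Y$, and $0\le j\le n$.

\begin{lemma}[growth]\label{lem:growth}
Let $z\in Y$, and let $\Gamma$ be an initial segment made of all the pieces below $z$ and a part of the piece $z$. Let $z_j>s>t>z_{j+1}$ be integers. There are $b,b'>0$ such that every graded submodule $U\subset H^j_*(F)$ satisfies
\[
b\dim U_t-b'\dim U_s\ \le\ b\,\Gamma_{j,t}-b'\,\Gamma_{j,s}.
\]
\end{lemma}

\begin{proof}
Let $t_0>\dots>t_{n+1}$ be the sequence $z_1,\dots,z_j,s,t,z_{j+1},\dots,z_n$. A pure resolution of a module of finite length \cite[Thm.~5.1]{ES09} gives an exact complex
\[
0\to\OO(t_{n+1})^{b_{n+1}}\to\dots\to\OO(t_0)^{b_0}\to0,\qquad b_p>0 .
\]
Put $b=b_{j+1}$ and $b'=b_j$. Let $\kappa$ be the dimension of the kernel of the induced map $H^j(F(t))^b\to H^j(F(s))^{b'}$. This map sends $U_t^b$ into $U_s^{b'}$, so $b\dim U_t-b'\dim U_s\le\kappa$.

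Tensor the complex with $F$, form the \v Cech double complex, and contract each \v Cech column onto its cohomology. The homological perturbation lemma gives an acyclic complex
\[
C^e=\bigoplus_pH^{e+p}(F(t_p))^{b_p}.
\]
Its differential $d$ lowers $p$, and the component that lowers $p$ by one is the induced map on cohomology. Write $C^e_{\le p}$ for the partial sums. The space of all $c\in C^{-1}_{\le j+1}$ with $dc\in C^0_{\le j-1}$ has dimension $\kappa+\dim C^{-1}_{\le j}$. Its dimension is also at most $\dim\ker(d|_{C^{-1}})+\dim C^0_{\le j-1}$. By acyclicity,
\[
\kappa\ \le\ \sum_{e\le-2}(-1)^e\dim C^e-\dim C^{-1}_{\le j}+\dim C^0_{\le j-1}.
\]
The right side is $\ell(\gamma(F))$ for a linear functional $\ell$ on tables.

We evaluate $\ell$ using \eqref{eq:rows}. If $y\ge z$, the entries of $\gamma^y$ occur with $e\ge1$ for $p<j$, with $e\ge0$ for $p=j$, and with $e\ge-1$ for $p>j$. So $\ell(\gamma^y)=0$. If $y\le z$, they occur with $e\le0$ for $p\le j$, with $e\le-1$ for $p=j+1$, and with $e\le-2$ for $p>j+1$. So $\ell(\gamma^y)$ is the full alternating sum $\sum_p(-1)^pb_p\,p_y(t_p)=0$ with the positions $(p,e)=(j,0)$ and $(j+1,-1)$ left out. That is, $\ell(\gamma^y)=b\gamma^y_{j,t}-b'\gamma^y_{j,s}$. Hence $\ell(\gamma(F))=\ell(\Gamma)=b\,\Gamma_{j,t}-b'\,\Gamma_{j,s}$.
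\end{proof}

\begin{theorem}\label{thm:sub}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every graded submodule $U\subset H^j_*(F)$ there is a nondecreasing $u\colon\ZZ\to[0,\rk F]$ with $\dim U_t=\Gamma_F(u(t))_{j,t}$. On a finite interval of degrees, $u$ can be chosen with rational values.
\item Conversely, let $u\colon W\to[0,\rk F]\cap\QQ$ be nondecreasing on a finite interval $W\subset\ZZ$, and let $M$ be a supernatural model of $F$ of multiplicity $N$. For some $N'\ge1$ there is a graded submodule $U\subset H^j_*(M^{\oplus N'})$ with $\dim U_t=NN'\,\Gamma_F(u(t))_{j,t}$ for $t\in W$.
\item Every subsheaf $F'\subset F$ satisfies $h^0(F'(t))\le\Gamma_F(\rk F')_{0,t}$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The function $u\mapsto\Gamma_F(u)_{j,t}$ is nondecreasing and piecewise linear with rational data, and runs from $0$ to $h^j(F(t))$. So it takes the value $\dim U_t$ on a nonempty closed interval $I_t$ with rational endpoints. It suffices to show that $\min I_t\le\max I_s$ for $t<s$. Indeed, we can then take $u(s)=\sup_{t\le s}\min I_t$, with $t$ restricted to the given interval for the second assertion.

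Put $u=\min I_t$. We may assume $u>0$. Let $z$ be the last root sequence occurring in $\Gamma=\Gamma_F(u)$. By the minimality of $u$ we have $\gamma^z_{j,t}\ne0$, so $z_j>t>z_{j+1}$. We must show that $\dim U_s\ge\Gamma_{j,s}$. If $s\ge z_j$, then $\Gamma_{j,s}=0$. Otherwise apply Lemma~\ref{lem:growth}.

(b) For $N'$ sufficiently divisible, $M^{\oplus N'}$ has an increasing sequence of direct summands $M_t$, $t\in W$, with tables $NN'\,\Gamma_F(u(t))$. Take the submodule generated by the spaces $H^j(M_t(t))$.

(c) Apply (a) to $U=H^0_*(F')$. As $t\to\infty$, the function $n!\,t^{-n}\Gamma_F(u)_{0,t}$ tends to $u$ uniformly, while $n!\,t^{-n}\dim U_t$ tends to $\rk F'$. So $u(t)\to\rk F'$, and $u(t)\le\rk F'$ for all $t$.
\end{proof}

\section{The phases of supernatural classes}\label{sec:phases}

\subsection{A rule of signs}
Call a real polynomial $B$ of degree at most $n$ \emph{separated} if it takes nonzero values of alternating signs on some set of integers $k=\{k_1>\dots>k_n\}$. A separated polynomial is real-rooted and simple. For a root sequence $z$, the functionals $\chi_{z_1},\dots,\chi_{z_n}$ form a basis of
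\[
H_z=\{B:\ B[p_z]=0\}.
\]
Let $\Delta_z\subset H_z$ be the simplex with vertices $(-1)^{r-1}\chi_{z_r}$.

\begin{lemma}\label{lem:minors}
Let $m=n-1$. For integers $k_1>\dots>k_m$ and $w_1>\dots>w_m$, the determinant $d(k,w)=\det(\chi_{w_j}(k_i))$ satisfies $(-1)^{\binom m2}d(k,w)\ge0$.
\end{lemma}

\begin{proof}
Let $L$ be the functional on Laurent polynomials with $L(s^a)=\binom{a+n}n$, and put $a_k=\det(s_j^{k_i})$. Expanding the determinants gives $m!\,d(k,w)=L^{\otimes m}(a_ka_w)$. Let $\rho=(m-1,\dots,0)$. The quotients $a_k/a_\rho$ are the irreducible characters of $\mathrm{GL}_m$, so $a_ka_w$ is a nonnegative combination of products $a_la_\rho$. It therefore suffices to treat $d(l,\rho)$.

For $0\le e\le m-1$, the polynomial $\chi_e(x)$ is $(x+n)(x+n-1)$ times a polynomial of degree $m-1$. Hence
\[
d(l,\rho)=c\prod_{i<j}(l_i-l_j)\prod_i(l_i+n)(l_i+n-1)
\]
for a constant $c$, and both products are nonnegative for decreasing integers $l_i$. For $l=(0,-1,\dots,1-m)$ the matrix has ones on the antidiagonal and zeros below it. So $c$ has the sign $(-1)^{\binom m2}$.
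\end{proof}

\begin{lemma}[rule of signs]\label{lem:sign}
Let $B\in H_z$ be separated, with alternating signs on $k$. Then evaluation on $k$ is an isomorphism $H_z\to\RR^n$, and $B$ is a nonzero multiple of a point in the interior of $\Delta_z$.
\end{lemma}

\begin{proof}
Write $B=\sum_rc_r\chi_{z_r}$, and put $Q=(\chi_{z_r}(k_i))_{i,r}$ and $b=(B(k_i))_i=Qc$. Any $n+1$ distinct line bundles form a basis of $K_0\otimes\RR$, and any $n+1$ distinct $\chi_w$ form a basis of its dual. So $Q$ is a submatrix of an invertible matrix of size $n+1$. It has rank at least $n-1$, and its adjugate is nonzero.

By Lemma~\ref{lem:minors}, the entries of $\operatorname{adj}Q$ have weak checkerboard signs. Since $b$ alternates strictly, no cancellation occurs in $(\operatorname{adj}Q)\,b=(\det Q)\,c$. So $\det Q\ne0$. Then no row of $\operatorname{adj}Q$ vanishes, and $c$ alternates strictly.
\end{proof}

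\subsection{The Euler condition}
Call $(Z,\phi)\in\fU$ \emph{strict} if $\phi(k+1)-\phi(k)<1$ for all $k\in\ZZ$. This property is invariant under rotation.

\begin{lemma}\label{lem:euler}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(Z,\phi)$ is strict, then $\im Z$ is separated.
\item Every pair satisfying the Euler condition is a limit of strict pairs.
\item Every separated polynomial, with any marking, is $\im Z$ for a pair satisfying the Euler condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sequence $\phi(k)$ crosses an open interval of length $n$ in steps less than $1$. So it meets at least $n$ consecutive intervals $(l,l+1)$, $l\in\ZZ$.

(b) The real linear map $W\mapsto\im(WZ^*)$ on complex polynomials of degree at most $n$ has kernel $\RR Z$, because $Z$ and $Z^*$ are coprime. So it maps onto the real polynomials of degree at most $2n$. The derivative of $\pi\phi(x)$ in the direction $W$ is $\im(WZ^*)(x)/|Z(x)|^2$, and can thus be prescribed at any $2n+1$ points. At most $n-1$ of the steps $\phi(k+1)-\phi(k)$ equal $1$, so a small perturbation decreases all of these. The other steps remain below $1$, since $\phi'(x)=O(x^{-2})$ locally uniformly in $Z$.

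(c) Let $B$ alternate on $k$, and put $A=\prod_i(x-k_i)$. The residues of $B/A$ all have the same sign, so one of $Z=\pm A+iB$ has $n$ roots in the upper half-plane. Choose $\phi$ to induce the marking. The function $\phi-\frac12$ takes integer values only at the $k_i$. So it takes none between consecutive integers, and every step is at most $1$.
\end{proof}

\subsection{The phase function}
For a functional $B$ and a root sequence $z$ put $B^z(x)=B[p_z(\,\cdot+x)]$. Writing $p_z$ as a combination of classes of line bundles shows that
\begin{equation}\label{eq:conv}
B^z=n!\,B+e_1B'+\dots+e_nB^{(n)},
\end{equation}
with constants $e_j$ that depend only on $z$. In particular $\deg B^z=\deg B$.

\begin{proposition}\label{prop:phases}
For every strict pair $(Z,\phi)$ there is a real function $\psi$ on root sequences, compatible with rotation, such that $Z[p_z]\in\RR_{>0}\,e^{i\pi\psi(z)}$ and the following hold.
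\begin{enumerate}[label=\textup{(\alph*)}]
\item $\im(e^{-i\pi\psi(z)}Z)$ is a positive multiple of a point in the interior of $\Delta_z$.
\item If $z-1\le y\le z$ and $y\ne z$, then $0<\psi(y)-\psi(z)<1$. So $\psi$ is strictly decreasing. Moreover $\psi(z-j)\to\phi(\pm\infty)$ as $j\to\pm\infty$.
\item For $B=\im Z$, the polynomial $B^z$ has only real roots. If $\psi(z)=0$, the number of its positive roots is the level of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $Z[p_z]=0$. By Lemmas~\ref{lem:euler}(a) and~\ref{lem:sign}, the polynomials $\im(cZ)$, $c\in\mathbb C^*$, would all lie in the union of the open cone over $\Delta_z$ and its negative. They form a connected set invariant under $-1$, so this is impossible.

Put $B_z=\im(Z/Z[p_z])$. By the same lemmas, $B_z=\epsilon(z)\sum_r(-1)^{r-1}c_r\chi_{z_r}$ with $c_r>0$ and $\epsilon(z)=\pm1$. For each $r$, the value of $B_z$ on $p=p_z/(t-z_r)$ is $\epsilon(z)c_r|p_z'(z_r)|$. So $\epsilon(z)$ is the sign of $\im(Z[p]\overline{Z[p_z]})$. Replacing the root $z_r$ by another integer changes $p_z$ by a real multiple of $p$, and does not change this sign. Hence $\epsilon$ is constant. It is also the sign of $B_z[p_z']$. For the root sequence $o=(-1,\dots,-n)$ of $\OO$ we have $B_o[p_o']=\im(Z'(0)/Z(0))>0$. So $\epsilon=1$, and (a) holds for any choice of the argument $\pi\psi(z)$.

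(b) Let $z-1\le y\le z$. The numbers $(-1)^{r-1}p_y(z_r)$ are nonnegative, and they are not all zero if $y\ne z$. In that case $B_z[p_y]>0$. So $Z[p_y]/Z[p_z]$ has an argument $\pi\delta(y,z)$ with $0\le\delta(y,z)<1$, and $\delta(y,z)=0$ only for $y=z$. Define
\[
\psi(z)=\phi(+\infty)-\sum_{j\ge0}\delta(z-j-1,\,z-j).
\]
By \eqref{eq:conv}, $Z[p_{z-j}]=Z^z(j)$ is a polynomial in $j$ whose leading term is $n!$ times that of $Z$. So the series converges, $\pi\psi(z)$ is an argument of $Z[p_z]$, and $\delta(y-j,z-j)\to0$ as $j\to\infty$. We have
\[
\delta(z-1,z)=\delta(z-1,y)+\delta(y,z),\qquad \delta(y-1,y)=\delta(y-1,z-1)+\delta(z-1,y),
\]
because in each equation both sides lie in $[0,2)$ and agree modulo $2$. Subtract the two equations, translate by $-j$, and sum over $j\ge0$. The result is $\psi(y)-\psi(z)=\delta(y,z)$.

By strictness $\delta(o-k-1,o-k)=\phi(k+1)-\phi(k)$, so $\psi(o-k)=\phi(k)$. Every $z$ lies between two translates of $o$, so the limits follow from monotonicity.

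(c) The integers $l$ in $(\phi(-\infty),\phi(+\infty))$ correspond to the finite roots of $B$, so there are $\deg B=\deg B^z$ of them. For each $l$ there is a unique $j\in\ZZ$ with $\psi(z-j)\le l<\psi(z-j-1)$, and by (b) different $l$ give different $j$. Since $B^z(j)$ has the sign of $\sin\pi\psi(z-j)$, the polynomial $B^z$ has a root in $[j,j+1)$. This accounts for all its roots. If $\psi(z)=0$, then $l=0$ gives the root $0$, and the positive roots come from the integers $0<l<\phi(+\infty)$. Their number is $\lfloor\phi(x)\rfloor$ for $x\gg0$, which is the level.
\end{proof}

\section{The comparison theorem}\label{sec:main}

\subsection{The wall of a root sequence}
Fix a root sequence $z$, and let $D_z$ be the closure of the set of separated polynomials in $\Delta_z$. It is a compact set of nonzero real-rooted polynomials. We first mark it, and then find segments in it.

\begin{lemma}[marking]\label{lem:marking}
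There is a continuous marking of $D_z$ with the following properties. It has level $r-1$ at each vertex $(-1)^{r-1}\chi_{z_r}$ that lies in $D_z$. It agrees with the marking of $\im Z$ whenever $(Z,\phi)$ is strict, $\psi(z)=0$ and $\im Z\in\Delta_z$.
\end{lemma}

\begin{proof}
Let $B=\sum_r(-1)^{r-1}c_r\chi_{z_r}\in D_z$. By Lemma~\ref{lem:euler}(b),(c), $B$ is a limit of imaginary parts of strict pairs. So $B^z$ has only real roots, by Proposition~\ref{prop:phases}(c). Moreover $B^z(0)=0$ and $(B^z)'(0)=\sum_rc_r|p_z'(z_r)|>0$.

Mark $B^z$ so that the boundary value of its argument is $0$ just to the right of the origin. This marking is continuous in $B$, since $B^z(x)/x$ has no zero on the closed negative imaginary axis. Its level is the number of positive roots of $B^z$, with multiplicity.

A real-rooted $B$ satisfies $|B^{(j)}(-iR)|\le(n/R)^j|B(-iR)|$ for $R>0$. By \eqref{eq:conv}, there is therefore an $R_0$, independent of $B$, such that $B^z(-iR)/B(-iR)$ has positive real part for $R\ge R_0$. Mark $B$ by requiring $|\arg B-\arg B^z|<\frac\pi2$ at these points. This marking is continuous in $B$. It has the same level as that of $B^z$, because $B^z/B\to n!$ at infinity.

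At the $r$-th vertex, $B^z(x)=\pm p_z(z_r+x)$ has $r-1$ positive roots. The last assertion is Proposition~\ref{prop:phases}(c).
\end{proof}

For a finite set of integers $k$ put $P_k(x)=\prod_{a\in k}(x-a)$. Call a set $k$ of $n$ integers \emph{regular} if evaluation on $k$ is an isomorphism $H_z\to\RR^n$. In that case the inequalities
\[
B(a)P_k'(a)\ge0,\qquad a\in k,
\]
define a simplicial cone in $H_z$ whose interior consists of separated polynomials. By Lemma~\ref{lem:sign}, this cone or its negative is the cone over a simplex $\Sigma_k\subset D_z$. By the same lemma, the union of the $\Sigma_k$ is dense in $D_z$. Each vertex of $\Sigma_k$ vanishes on a set $y\subset k$ of $n-1$ integers, and spans the space of elements of $H_z$ vanishing on $y$. Let $V\subset D_z$ be the closure of the set of vertices of all the $\Sigma_k$.

\begin{lemma}[segments]\label{lem:segments}
If $B\in V$ is not a vertex of $\Delta_z$, then $B$ is an interior point of a segment contained in $D_z$ with endpoints in $V$.
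\end{lemma}

\begin{proof}
Write $B=\lim B_\nu$, where each $B_\nu$ is a vertex of some $\Sigma_k$. Then $B_\nu=\ell\,P_y$ with $\deg\ell\le1$ and $|y|=n-1$; both $\ell$ and $y$ depend on $\nu$. Let $\tau\in\RR\cup\{\infty\}$ be the root of $\ell$.

\emph{Case 1: there are integers $a<b$, not roots of $B$, such that both arcs of $\RR\cup\{\infty\}$ between $a$ and $b$ contain a root of $B$.} The same then holds for $B_\nu$ with $\nu$ large. Choose $s\in y$ in the arc that does not contain $\tau$. The sets $y\cup\{a\}$ and $y\cup\{b\}$ are regular, and $B_\nu$ is a vertex of both simplices $\Sigma_{y\cup\{a\}}$ and $\Sigma_{y\cup\{b\}}$. Let $B^a_\nu$ and $B^b_\nu$ be their respective vertices that do not vanish at $s$.

The sign conditions that define $\Sigma_{y\cup\{a\}}$ show that $B^a_\nu(s)\,(s-a)P_y'(s)$ has the sign of $B_\nu(a)P_y(a)$, which is the sign of $\ell(a)$. The same holds with $b$. So $B^a_\nu(s)B^b_\nu(s)$ has the sign of $\ell(a)\ell(b)(s-a)(s-b)$. This is negative, because exactly one of $s,\tau$ lies in $(a,b)$.

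The three points $B^a_\nu,B_\nu,B^b_\nu$ lie on the line in the affine hull of $\Delta_z$ defined by vanishing on $y\setminus\{s\}$, and $B_\nu(s)=0$. So $B_\nu$ lies on the segment $[B^a_\nu,B^b_\nu]$. This segment is the union of an edge of each of the two simplices, so it lies in $D_z$. A subsequence of these segments converges to a segment $[B^a,B^b]\subset D_z$ that contains $B$ and has endpoints in $V$. Neither endpoint is $B$, since $B^a(a)=B^b(b)=0$.

\emph{Case 2: there are no such integers.} We show that $B$ is a vertex of $\Delta_z$. The constant polynomial $1$ is the rank, which does not lie in $H_z$. So $B$ has a finite root. It has no root at $\infty$, for otherwise $a\ll0\ll b$ would put us in Case~1. Hence the sets $y$ are bounded, and along a subsequence $B_\nu=B=\ell\,P_y$. Every integer between the smallest and the largest root of $B$ is a root, for otherwise it could serve as $a$, with $b\gg0$.

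If $y$ is not a set of consecutive integers, it follows that $y\cup\{\tau\}$ is one, and $B$ is a multiple of some $\chi_w$. Otherwise $y=\{-w-2,\dots,-w-n\}$ and $-w-n-1\le\tau\le-w-1$ for some $w$. So $B=\lambda\chi_w+\lambda'\chi_{w+1}$ with $\lambda\lambda'\ge0$. We have $\lambda p_z(w)+\lambda'p_z(w+1)=0$ and $p_z(w)p_z(w+1)\ge0$, so both terms vanish. Thus $\lambda\chi_w$ and $\lambda'\chi_{w+1}$ are elements of $H_z$ vanishing on $y$. Such elements form a line, so $\lambda\lambda'=0$.

In either case $B$ is a multiple of some $\chi_w$. Since $B\in\Delta_z$, it is a vertex.
\end{proof}

\subsection{The maximum principle}
\begin{proposition}\label{prop:key}
Let $\sigma$ be given by a strict pair, let $z$ be a root sequence, and write $\im(e^{-i\pi\psi(z)}Z)=\sum_r(-1)^{r-1}c_r\chi_{z_r}$. Then every $E\in D^b(\PP^n)$ satisfies
\[
\Lambda^\sigma_E(\psi(z))\ \le\ \sum_{r=1}^n(-1)^{r-1}c_r\sum_{j<r}(-1)^jh^j(E(z_r)).
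\]
\end{proposition}

\begin{proof}
The right side defines a linear function $L_E$ on $H_z$. Rotate and rescale so that $\psi(z)=0$ and $\im Z\in\Delta_z$. Then $\im Z$ is a simple element of $D_z$. With the marking of Lemma~\ref{lem:marking}, it suffices to prove $f_E(B)\le L_E(B)$ for all simple $B\in D_z$. By \eqref{eq:corner}, equality holds at the vertices of $\Delta_z$ that lie in $D_z$.

The set $D_z$ may contain polynomials with multiple roots, where $f_E$ is not defined. We remove them with the smoothing operator of Nuij \cite{Nu68}. For $\epsilon>0$, the operator $1+\epsilon\frac d{dx}$ preserves the degree and real-rootedness. It lowers the multiplicity of each finite root by one, and the new roots are simple. Put
\[
N_\epsilon=\big(1+\epsilon\tfrac d{dx}\big)^n,\qquad (JB)(x)=x^nB(1/x),\qquad T_\epsilon=JN_\epsilon JN_\epsilon .
\]
The operator $T_\epsilon$ is linear, $T_0$ is the identity, and $T_\epsilon B$ is simple for $\epsilon>0$ and $B\in D_z$. Transport the marking along $\epsilon\mapsto T_\epsilon B$. By Lemma~\ref{lem:convex}, the function
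\[
g_\epsilon(B)=f_E(T_\epsilon B)-L_E(B)
\]
is continuous on $D_z$ and convex on every segment in $D_z$.

The simplices $\Sigma_k$ are dense in $D_z$, so $g_\epsilon$ attains its maximum on $V$. Among the maximum points in $V$ choose one of largest Euclidean norm. If it were not a vertex of $\Delta_z$, both endpoints of the segment of Lemma~\ref{lem:segments} would be maximum points in $V$, and one of them would have larger norm. So the maximum of $g_\epsilon$ is attained at a vertex of $\Delta_z$. The vertices are simple, so the values of $g_\epsilon$ there tend to $0$ as $\epsilon\to0$. For simple $B\in D_z$ we obtain $f_E(B)-L_E(B)=\lim_{\epsilon\to0}g_\epsilon(B)\le0$.
\end{proof}

\begin{remark}
If $\mu(z)$ is the slope of $\gamma^z$, then $\deg-\mu(z)\rk=(n-1)!\sum_r\chi_{z_r}/p_z'(z_r)$ lies in the cone over $\Delta_z$. It is the polynomial $x-\mu(z)$, with $n-1$ roots at infinity. The value of $L_F$ there is the bound of \cite[Thm.~3.6(a)]{AC26}. So slope stability corresponds to a single point of the simplex.
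\end{remark}

\subsection{Proof of Theorem~A}
\emph{(i)$\Rightarrow$(iii).} First let $(Z,\phi)$ be strict, with $\psi$ as in Proposition~\ref{prop:phases}. Write $R(\theta)$ for the right side of \eqref{eq:main}. Let $z$ be comparable with every element of $Y$. By \eqref{eq:rows}, the sum $\sum_{j<r}(-1)^j\gamma^y_{j,z_r}$ equals $p_y(z_r)$ for $y\le z$, and equals $0$ for $y\ge z$. Proposition~\ref{prop:key} and the monotonicity of $\psi$ give
\begin{equation}\label{eq:nodes}
\Lambda^\sigma_F(\psi(z))\ \le\sum_{y\in Y,\ y\le z}q_y\im\big(e^{-i\pi\psi(z)}Z[p_y]\big)=R(\psi(z)).
\end{equation}

Extend $Y$ to a doubly infinite chain with unit steps that contains $\max Y+j$ and $\min Y-j$ for all $j\ge0$. By Proposition~\ref{prop:phases}(b), its phases cut $(\phi(-\infty),\phi(+\infty))$ into intervals $[\theta_0,\theta_1]$ of length less than $1$. For $\theta$ in such an interval write $e^{i\pi\theta}=a\,e^{i\pi\theta_0}+b\,e^{i\pi\theta_1}$ with $a,b\ge0$. On the interval, $R$ is a real linear function of $e^{i\pi\theta}$. Each summand of $\Lambda^\sigma_F$ is a linear function of $e^{i\pi\theta}$ or the positive part of one. So \eqref{eq:nodes} gives
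\[
\Lambda^\sigma_F(\theta)\le a\Lambda^\sigma_F(\theta_0)+b\Lambda^\sigma_F(\theta_1)\le aR(\theta_0)+bR(\theta_1)=R(\theta).
\]

The bundle $F$ has a finite left resolution and a finite right resolution by sums of line bundles. So all its Harder--Narasimhan phases lie in $(\phi(-\infty),\phi(+\infty))$. Both sides of \eqref{eq:main} therefore vanish for $\theta\ge\phi(+\infty)$, and both equal $\im(e^{-i\pi\theta}Z[F])$ for $\theta\le\phi(-\infty)$. This proves \eqref{eq:main}. If $Y=\{z\}$, Lemma~\ref{lem:support} shows that $F$ is semistable of phase $\psi(z)$. Thus (iii) holds for strict pairs, and \eqref{eq:main} reads $N\Lambda^\sigma_F\le\Lambda^\sigma_M$ for any supernatural model $M$ of multiplicity $N$.

Semistability is a closed condition, phases are continuous, and $\Lambda^\sigma_E(\theta)$ is continuous in $\sigma$ by Lemma~\ref{lem:local}. So Lemma~\ref{lem:euler}(b) extends (iii) to all pairs satisfying (i).

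\emph{(iii)$\Rightarrow$(iv)} follows from Lemma~\ref{lem:support}.

\emph{(iv)$\Rightarrow$(ii).} The twists $T(k)$ of the tangent bundle are supernatural, by Bott's formula. So (iv) gives $m_\sigma(T(k))\le|Z[T(k)]|$. The Euler sequence gives a triangle
\begin{equation}\label{eq:euler}
\OO(k+1)^{n+1}\to T(k)\to\OO(k)[1].
\end{equation}
Since (iii) implies (ii), it suffices to deduce (i). Suppose $\phi(k+1)-\phi(k)>1$. Then \eqref{eq:euler} is the Harder--Narasimhan filtration of $T(k)$, and the mass inequality forces $Z(k)/Z(k+1)$ to be negative real. Thus $\phi(k+1)-\phi(k)$ is an odd integer, at least $3$.

To exclude this, let $P_d=\OO(k+1)^{n+1}$ and $Q=\OO(k)$, and consider instead the supernatural bundle $E=(\bigwedge^2T)(k)$, with its Koszul resolution
\[
0\to\OO(k)\to\OO(k+1)^{n+1}\to\OO(k+2)^{\binom{n+1}2}\to E\to0 .
\]
Take $k$ maximal with $\phi(k+1)-\phi(k)>1$; this is possible because the steps tend to $0$. The resolution gives a triangle $E'\to E\to Q[2]$, where $E'$ is the cone of $P_d\to\OO(k+2)^{\binom{n+1}2}$. The phases of $E'$ are at least $\phi(k+2)>\phi(k)+2$. So $Q[2]$ is the last Harder--Narasimhan factor of $E$.

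The same holds for all the supernatural bundles $E_p=(\bigwedge^pT)(k)$, $1\le p\le n$. Their Koszul resolutions have the terms $\OO(k+j)^{\binom{n+1}j}[p-j]$, $0\le j\le p$, and give triangles
\[
\OO(k+p)^{\binom{n+1}p}\to E_p\to E_{p-1}[1],\qquad E_0=\OO(k).
\]
We only need the case $p=2$. By (iv), the charges of all factors of $E=E_2$ lie on one ray, so $Z[E_2]$ is a real multiple of $Z(k)$. So is $Z(k+1)$, and hence so is $Z(k+2)$. By the maximality of $k$, this means $\phi(k+2)-\phi(k+1)=1$.

Now suppose inductively that the steps from $k+1$ to $k+p-1$ all equal $1$, with $p\le n$. Then the terms with $j\ge1$ in the resolution of $E_p$ have phases greater than $\phi(k+1)+p-2>\phi(k)+p$. So $\OO(k)[p]$ is the last factor of $E_p$, and as before $\phi(k+p)-\phi(k+p-1)=1$. For $p=n$ we get $\phi(k+n)-\phi(k)>n$, which is impossible. Hence (i) holds.

\emph{(ii)$\Rightarrow$(i).} If $\phi(k+1)>\phi(k)+1$, the triangle \eqref{eq:euler} destabilizes $T(k)$.

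Finally, for $\sigma_{\alpha,\beta}$ the step $\phi(k+1)-\phi(k)$ is $n/\pi$ times the angle under which $[k,k+1]$ is seen from $\beta+i\alpha$. The maximum of this angle over $\beta$ is $2\arctan\frac1{2\alpha}$. It is at most $\pi/n$ exactly when $\alpha\ge\frac12\cot\frac\pi{2n}$. \qed

\section{Small volume}\label{sec:small}

\begin{proposition}\label{prop:model}
Let $F$ be a vector bundle on $\PP^n$ with a supernatural model $M$ of multiplicity $N$, and let $B$ be a marked simple polynomial. Then $Nf_F(B)\le f_M(B)$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B$ is separated;
\item $B$ has at least $n-1$ roots in an interval $(k-1,k)$, $k\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (a) follows from Lemma~\ref{lem:euler}(c) and Theorem~A.

In case (b), choose $A$ with $n$ roots in $(k-1,k)$ that interlace those of $B$ on $\RR\cup\{\infty\}$. Choose the sign of $A$, and $\phi$, so that $(A+iB,\phi)$ lies in $\fU$ and induces the marking. The function $\phi-\frac12$ takes integer values only at the roots of $A$. So there is $j\in\ZZ$ with
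\[
|\phi(x)-j|<\tfrac12\quad\text{for }x\ge k,\qquad |\phi(x)-j+n|<\tfrac12\quad\text{for }x\le k-1 .
\]
Let $W=\{-k-n,\dots,-k\}$. For $w\in W$, Lemma~\ref{lem:trunc} applies with $(\theta,m)=(\frac12,j-1)$ and with $(\theta,m)=(-\frac12,j)$. So the objects $E$ of the heart $\cP((-\frac12,\frac12])$ satisfy $H^l(E(w))=0$ for $l\ne j$ and $w\in W$.

By Beilinson's theorem \cite{Be78}, these vanishing conditions define a bounded heart, and the functor $E\mapsto\bigoplus_{w\in W}H^j(E(w))$ identifies it with the finite-dimensional graded $\mathbb C[x_0,\dots,x_n]$-modules concentrated in the degrees $W$. Nested bounded hearts are equal. By Lemma~\ref{lem:trunc} again, the component of an arbitrary object $E$ in this heart corresponds to the module $\bigoplus_{w\in W}H^j(E(w))$. Write $B=\sum_{w\in W}b_w\chi_w$. Then \eqref{eq:max} gives
\[
f_E(B)=\sum_{w\in W}b_w\sum_{l<j}(-1)^lh^l(E(w))+\max_U\ (-1)^j\sum_{w\in W}b_w\dim U_w ,
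\]
where $U$ runs over the graded submodules of that module. The first term is linear in the table. Let $U$ attain the maximum for $E=F$. By Theorem~\ref{thm:sub}(a),(b), the module attached to some $M^{\oplus N'}$ has a submodule with dimensions $NN'\dim U_w$. So $NN'f_F(B)\le f_{M^{\oplus N'}}(B)=N'f_M(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
After a rotation, we must show that $Nf_F(B)\le f_M(B)$ for every marked simple $B$. By continuity we may assume that $B$ has $n$ finite roots, none of them an integer. If no interval $(k-1,k)$ contains two roots, then $B$ is separated. Otherwise some such interval contains at least $2\ge n-1$ roots. So Proposition~\ref{prop:model} applies. The assertions on hearts and polygons follow from Lemma~\ref{lem:support}.
\end{proof}

\begin{remark}\label{rem:P2}
On $\PP^2$, the tilting construction used in \cite{ABCH13,AC26} gives a continuous family with the same central charges as our $\sigma_{\alpha,\beta}$, in which $\OO(k)$ is stable of phase $\phi(k)$. At $(\alpha,\beta)=(\frac14,\frac12)$ both roots of $\re Z$ lie in $(0,1)$. The description of $\cP((-\frac12,\frac12])$ above uses only the phases of line bundles, so the two families agree at this point. By uniqueness of path lifting they agree everywhere.

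If $\beta$ is below the slopes of the pieces, then $M$ lies in $\operatorname{Coh}^\beta(\PP^2)=\cP((0,1])$, because supernatural bundles are slope semistable by \eqref{eq:AC}. So Theorem~C answers the question of \cite[Rem.~6.5(2)]{AC26}.
\end{remark}

\appendix
\section{The standard family}\label{app}

We prove Proposition~\ref{prop:family} by Li's method of descent from a power of an elliptic curve \cite{Li26}. The additional ingredient is a uniform support property. Its proof is an induction on a discriminant along walls, in the manner of \cite{BMS16}.

Let $C$ be an elliptic curve and $X=C^n$, and let $H_l$ be a fiber of the $l$-th projection. Let $v(E)\in(\ZZ^2)^{\otimes n}$ be the component of $\ch(E)$ in $(H^0(C)\oplus H^2(C))^{\otimes n}$. Stability conditions on $X$ are taken with respect to $v$. We use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item Line bundles and skyscraper sheaves are always stable, and all skyscraper sheaves have the same phase \cite[Thm.~1.1, Cor.~2.16]{FLZ22}. This phase and the central charge determine the stability condition \cite[Thm.~1.1]{LMPSZ25}.
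\item There is a stability condition with central charge $-\int e^{-i(H_1+\dots+H_n)}\ch$ (\cite{Liu21}, \cite[Thm.~4.5]{LMPSZ25}).
\item Let $f$ be a finite surjection of smooth projective varieties. If a stability condition on the source satisfies $f^*f_*\cP(\theta)\subset\cP(\le\theta)$, then the categories $\{E:f^*E\in\cP(\theta)\}$ define one on the target (\cite{Po07}, \cite[Prop.~3.4]{Li26}).
\item For an isogeny $f$ of $X$, both $\{E:f^*E\in\cP(\theta)\}$ and $\{E:f_*E\in\cP(\theta)\}$ define stability conditions (\cite[Cor.~2.2.2, Thm.~3.5.1]{Po07}; see the proof of \cite[Lemma~5.3]{Li26}).
\item $\cP(\theta)\otimes\OO(-H_l)\subset\cP(\le\theta)$ \cite[Lemma~2.3]{Li26}.
\end{enumerate}

Let $\Omega$ be the open set of central charges of stability conditions on $X$. By (F1), $\Stab(X)$ modulo even shifts is homeomorphic to $\Omega$, so we may speak of $Z$-(semi)stable objects for $Z\in\Omega$. Let $\cS(Z)$ be the closure of the set of positive multiples of their classes. By the support property, $\|u\|/|Z(u)|$ is bounded on $\cS(Z)\setminus\{0\}$.

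Fix $l$, and let $2\times2$ matrices act on the $l$-th tensor factor. Put $G=\mathrm{GL}_2^+(\RR)$. For $e\in\RR^2$ let $\xi_e$ be the nilpotent map $a\mapsto\det(a,e)\,e$.

\begin{lemma}\label{lem:action}
Let $Z\in\Omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $g\in G$ we have $Zg\in\Omega$. If $E$ is $Zg$-stable, then $gv(E)\in\cS(Z)$.
\item If $E$ is $Z$-semistable, then $\im\big(Z(\xi_ev(E))/Z(v(E))\big)\ge0$ for all $e\in\RR^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The twists by $\OO(\pm H_l)$ and the Fourier--Mukai transform in the $l$-th factor act by generators of $\mathrm{SL}_2(\ZZ)$. If $f$ is multiplication by $m$ in that factor, then $f^*$ and $f_*$ act by $\operatorname{diag}(1,m^2)$ and $\operatorname{diag}(m^2,1)$. Products of these matrices and positive scalars form a subgroup $G_0$ of $G$. It contains $\mathrm{SL}_2(\QQ)$, so it is dense. For $g\in G_0$ both assertions follow from (F4). An arbitrary $g$ is a product $g'g_0$ with $g_0\in G_0$ and $g'$ so close to $1$ that $Zg'\in\Omega$. Hence $Zg\in\Omega$. The second assertion follows by approximating $g$ in $G_0$, since stability is open.

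(b) We may assume that $E$ is stable. By conjugation with $\mathrm{SL}_2(\ZZ)$ and continuity, we may assume $e=(0,1)$. For $m\ge2$ put $V_m=f_*\OO(H_l)$. The functor $-\otimes V_m=f_*(f^*(-)\otimes\OO(H_l))$ acts by $m^2+\xi_e$. By (F4), the categories $\{E':E'\otimes V_m\in\cP(\theta)\}$ define a stability condition $\sigma_m$ with central charge $Z(1+m^{-2}\xi_e)$. It gives points the same phase as the original condition $\sigma$, so $\sigma_m\to\sigma$ by (F1). For large $m$, the object $E$ is thus $\sigma_m$-stable, and $E\otimes V_m$ is $\sigma$-semistable.

The canonical section of $V_m$ vanishes nowhere, so it gives a nonzero map $E\to E\otimes V_m$. Hence the phase of $E$ for $\sigma_m$ is at least its phase for $\sigma$. The term of order $m^{-2}$ of this inequality is the assertion.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $Z\in\Omega$ take values in $\QQ(i)$ on the lattice. Every nonzero $u\in\cS(Z)$ is a convex combination of real pure tensors $u'$ with $Z(u')=Z(u)$.
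\end{lemma}

\begin{proof}
Call a tensor \emph{$l$-split} if it is the product of a vector in the $l$-th factor and a tensor in the others. We claim that the class of a stable object $E_0$ is a convex combination of $l$-split elements of $\cS(Z)$ with the same charge. The claim extends to semistable objects, and then to all of $\cS(Z)$ by Carath\'eodory's theorem and compactness. So the extreme points of the convex hull of the compact set $\cS(Z)\cap Z^{-1}(Z(u))$ are $l$-split for every $l$. They are therefore pure tensors, and the lemma follows.

To prove the claim, multiply $Z$ by a constant so that $Z(v(E_0))>0$ and $\im Z$ is integral. The $l$-split $u\in\cS(Z)$ with $Z(u)\in\RR_{\ge0}$ generate a closed convex cone. If $v(E_0)$ is not in it, there is a real linear form $L$ that is nonnegative on the cone and has $L(v(E_0))<0$.

By a \emph{pair} $(g,E)$ we mean $g\in G$ and a $Zg$-semistable object $E$ with $Z(gv(E))>0$. Define an integer matrix $N(E)$ by $\im Z(a\,v(E))=\tr(N(E)a)$ for all $2\times2$ matrices $a$. For a pair, $N(E)g$ is traceless. We identify a traceless matrix $A$ with the binary quadratic form $e\mapsto\tr(A\xi_e)=\det(Ae,e)$, which has the same determinant. By Lemma~\ref{lem:action}(b), $N(E)g$ is positive semidefinite.

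We first show that $N(E)\ne0$ for every pair. Suppose $N(E)=0$, and let $G_E$ be the closed set of $g'\in G$ for which $E$ is $Zg'$-semistable. At $g'\in G_E$, either $(g',E)$ or $(g',E[1])$ is a pair. By semidefiniteness all stable factors of $E$ have $N=0$. Near $g'$ they stay stable with real charges, hence with constant phase. So $G_E$ is open, and $G_E=G$. Then $Z(g'v(E))$ is real and nonzero on the connected group $G$, and changes sign under $g'\mapsto-g'$. This is absurd.

Among the pairs with $E$ stable and $L(gv(E))<0$, choose one for which $(\det N,\|N\|^2)\in\ZZ_{\ge0}^2$ is lexicographically minimal, where $N=N(E)$. The determinant has signature $(2,2)$, so there is a matrix $h$ with $\tr(Nh)=0$ and $\det h<0$. The line $g_s=g+sh$ reaches a singular matrix in both directions. Replacing $h$ by $-h$ if necessary, we may assume $L(g_sv(E))<0$ for all $s\ge0$. Let $s_1>0$ satisfy $\det g_{s_1}=0$. The charge $Z(g_sv(E))$ is real, so it stays positive as long as $E$ stays semistable.

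Suppose that $E$ is $Zg_s$-stable for all $s\in[0,s_1)$. By Lemma~\ref{lem:action}(a), $g_{s_1}v(E)$ lies in $\cS(Z)$. It is $l$-split and has nonnegative charge, but $L$ is negative on it. This is a contradiction.

So there is a first $s<s_1$ at which $E$ is strictly semistable. Its stable factors $E_j$ give pairs $(g_s,E_j)$, and $L(g_sv(E_j))<0$ for some $j$. The form $Ng_s$ is a sum of at least two nonzero positive semidefinite forms $N(E_j)g_s$. If $\det N>0$, then $\det N(E_j)<\det N$. If $\det N=0$, then $N(E_j)=\lambda N$ with $0<\lambda<1$. Both cases contradict minimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Let $\mathcal D$ be the open set of functionals $Z$ with no zero on nonzero real pure tensors. On $\mathcal D$, the maximum $\kappa(Z)$ of $\|u\|/|Z(u)|$ over such tensors is continuous. By Lemma~\ref{lem:pure}, semistable objects satisfy $\|v(E)\|\le\kappa(Z)|Z(v(E))|$ for rational $Z\in\Omega\cap\mathcal D$. By openness of stability this extends to all $Z\in\Omega\cap\mathcal D$. The deformation theorem \cite[Thm.~1.2]{Ba19}, applied to the form $\kappa(Z)^2|Z(u)|^2-\|u\|^2$, shows that $\Omega$ contains the open ball of radius $1/\kappa(Z)$ about $Z$. So $\Omega\cap\mathcal D$ is open and closed in $\mathcal D$.

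Let $\varpi\colon X\to(\PP^1)^n\to\PP^n$ be the quotient by $\{\pm1\}^n\rtimes S_n$. Then $v(\varpi^*\OO(k))=(1,2k)^{\otimes n}$. For $(Z,\phi)\in\fU$ let $\tilde Z$ be the symmetric functional with $\tilde Z((1,2x)^{\otimes n})=Z(x)$. The Grace--Walsh--Szeg\H o theorem \cite{RS02}, applied to the closed lower half-plane together with $\infty$, gives $\tilde Z\in\mathcal D$. The charge in (F2) is $\tilde Z$ for $Z=-(2x-i)^n$. Since $\fU$ is connected, $\tilde Z\in\Omega$ for all $(Z,\phi)\in\fU$.

Let $\tilde\sigma$ be the stability condition with charge $\tilde Z$ for which $\OO_X$ has phase $\phi(0)$. It depends continuously on $(Z,\phi)$. The phase of points differs from $\phi(+\infty)$ by an even integer, which is constant on $\fU$. So by (F1), twisting by $\varpi^*\OO(k)$ corresponds to the translation $x\mapsto x+k$ of $(Z,\phi)$. It follows that $\varpi^*\OO(k)$ has phase $\phi(k)$. Also by (F1), $\tilde\sigma$ is invariant under $\{\pm1\}^n\rtimes S_n$.

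It remains to descend along the two factors $f$ of $\varpi$. In both cases $f^*f_*E$ is an iterated extension of objects $w^*E\otimes\OO(-D)$, where $w$ lies in the Galois group and $D$ is an effective sum of fibers of the projections. For the first map this follows from the sequence $0\to\OO_{\text{graph}(-1)}(-R)\to\OO_{C\times_{\PP^1}C}\to\OO_{\text{diagonal}}\to0$, where $R$ is the ramification divisor. For the second it is \cite[Cor.~4.2]{Li26}. So invariance and (F5) give the hypothesis of (F3) for the first map. The induced stability condition on $(\PP^1)^n$ inherits $S_n$-invariance and (F5), so (F3) applies to the second map as well.

The resulting stability condition on $\PP^n$ has central charge $Z$, and $\OO(k)$ is semistable of phase $\phi(k)$. It has the support property because $v\circ\varpi^*$ is injective on $K_0(\PP^n)$. It depends continuously on $(Z,\phi)$ because $\varpi^*$ preserves Harder--Narasimhan filtrations.
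\end{proof}

\end{document}
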